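# On the Critical Exponent of the Skewed Fractional Diffusion Advection Reaction Equation on the Interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the skewed fractional diffusion advection reaction equation (FDARE) of order $1+\mu\in(1,2)$ on a bounded interval, with variable coefficients and the reaction $|u|^{r-1}u$. Since the order exceeds the dimension, there is no Sobolev exponent. We prove that skewness nevertheless creates a critical exponent. If the left and right fractional derivatives have equal weights $\alpha=\beta$, there is a positive solution for every $r>1$. If $\alpha\ne\beta$, only the zero solution remains for large $r$. For positive solutions of the pure diffusion problem, including the one-sided Riemann–Liouville problem, the transition takes place at $r\approx(1+1/|\alpha-\beta|)^{\mu/(1-\mu)}$, up to explicit factors. The proofs rest on a weighted Pohozaev inequality and on a gain of half a derivative that does not depend on $r$.

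## 1. Main results

Let $\Omega=(a,b)$ be bounded and assume
$$
\begin{cases}
0<\mu<1,\quad \alpha,\beta\ge0,\quad \alpha+\beta=1,\\
k\in C^1(\overline\Omega),\quad p,q\in C(\overline\Omega),\\
q\ge0\ \text{ and }\ (b-a)|k'|<\mu k\ \text{ on }\overline\Omega .
\end{cases}\tag{1.1}
$$
For $r>1$ we consider
$$
\begin{cases}
Lu=|u|^{r-1}u\ \text{ in }\Omega,\qquad u(a)=u(b)=0,\\
Lu:=-Dk\,\big(\alpha\,{}_aD_x^{-(1-\mu)}+\beta\,{}_xD_b^{-(1-\mu)}\big)Du+pDu+qu .
\end{cases}\tag{1.2}
$$
We write $L_0$ for $L$ when $k=1$ and $p=q=0$.

Solutions are *true solutions* in the sense of Li [15]. This means that $u\in AC(\overline\Omega)\cap C^1(\Omega)$, that $(\alpha\,{}_aD_x^{-(1-\mu)}+\beta\,{}_xD_b^{-(1-\mu)})Du\in C^1(\Omega)$, and that the equation and boundary conditions hold pointwise. A solution is called *positive* if $u\ge0$ and $u\not\equiv0$.

**Theorem 1.1.** *Assume (1.1) and $0<\alpha,\beta<1$.*

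1. *If $\alpha=\beta$, then (1.2) has a positive solution for every $r>1$.*
2. *If $\alpha\neq\beta$, there is $r_0<\infty$ such that, for all $r\ge r_0$, the only solution of (1.2) is $u=0$.*

To locate the transition, let $\gamma,\nu\in[\mu,1]$ be determined by
$$
\gamma+\nu=1+\mu,\qquad \alpha\sin(\pi\nu)=\beta\sin(\pi\gamma),\tag{1.3}
$$
and for $\alpha\ne\beta$ put
$$
\rho=\Big(1+\frac1{|\alpha-\beta|}\Big)^{\mu/(1-\mu)} .\tag{1.4}
$$
The reflection $x\mapsto a+b-x$ interchanges $\alpha$ and $\beta$, so it is enough to treat $\alpha>\beta$.

**Theorem 1.2.** *Assume (1.1) and $\alpha>\beta\ge0$.*

1. *Problem (1.2) has a positive solution if $1<r\le\rho/80$, and also if $1<r<1+\frac{1+\mu}{1-\gamma}$.*
2. *If $L=L_0$ and $r\ge72\rho/\mu$, then (1.2) has no positive solution.*
3. *More generally, let $f\ge0$ be continuous, $F(t)=\int_0^tf$, and $\kappa=2+16(1-\mu)\rho/\mu$. Every solution of $L_0u=f(u)$, $u(a)=u(b)=0$, satisfies*
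$$
\int_a^b(x-a)^\kappa\,uf(u)\,dx\le\frac{72\rho}{\mu}\int_a^b(x-a)^\kappa F(u)\,dx .\tag{1.5}
$$

For $L=L_0$, let $r_-$ be the infimum of the exponents $r>1$ without a positive solution, and let $r_+$ be the supremum of those with one. Then
$$
\rho/80\le r_-\le r_+\le72\rho/\mu .
$$
For fixed $\mu$, both thresholds therefore have the exact order $|\alpha-\beta|^{-\mu/(1-\mu)}$ as the skewness vanishes. For fixed skewness, $r_\pm^{1-\mu}\to1+1/|\alpha-\beta|$ as $\mu\to1$. We do not prove that $r_-=r_+$.

The constants are far from optimal. An example will show that
$$
{}_0D_x^{3/2}u+u^r=0,\qquad u(0)=u(1)=0,
$$
has a positive solution for $1<r<4$ and has none for $r\ge10$. As applications, Corollary 12.1 shows that the half-line Liouville theorem fails for skewed operators. Corollary 12.2 shows that the skewed Bratu–Gelfand problem has only one solution for small parameters.

## 2. Introduction

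The linear FDARE was given a variational formulation by Ervin and Roop [8]. Its endpoint singularities were identified by Ervin, Heuer and Roop [7]. Li [15] obtained classical solutions for variable coefficients, under a restriction on $(b-a)|k'|/k$ similar to that in (1.1), and described how they differ from solutions of integer-order equations. We take up the existence of classical solutions when the reaction is nonlinear. The following facts give the context.

1. For $-u''=f(u)$ on an interval, a nonnegative reaction that is superlinear at zero and at infinity yields a positive solution, however fast it grows [6]. For $L_0$ with $\alpha=\beta$, every power can be treated variationally, because the energy space embeds compactly into $C(\overline\Omega)$. The Pohozaev-type obstructions for the fractional Laplacian [9, 17] apply when the dimension exceeds the order.

2. The problem ${}_0D_x^{1+\mu}u+f(u)=0$, $u(0)=u(1)=0$, has been much studied by fixed point methods since Bai and Lü [3]. Its Green function lacks the Harnack-type bound used in the second-order case. Jiang and Yuan [12] found a weighted substitute. For powers, its natural range is $r<2/(1-\mu)$, which is the second range in Theorem 1.2(1) when $\beta=0$. We claim no novelty for that special case. Theorem 1.2(2) shows that a growth restriction is necessary, at every order between one and two.

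3. Boundary regularity and integration by parts for nonsymmetric stable operators are developed in [5, 11]. The identities there pair the operator with its adjoint. For a single solution of a nonlinear equation, the skew part leaves an interior term of order $2+\mu$. This term is responsible for our results.

We are not aware of an earlier result that gives a finite critical exponent for (1.2), even in the one-sided case.

## 3. Strategy of the proof

Let $\alpha>\beta$ and $s=1+\mu$.

1. For $L_0$ we multiply the equation by $(x-a)^{\kappa+1}u'$ and express $u$ through the Green function. This gives a quadratic form in $f(u)$. Skewness fixes the sign of its kernel near the diagonal, and a large $\kappa$ fixes the sign elsewhere. On the half-line, the same computation without a weight gives a Liouville theorem for $r\le\rho/80$. Existence then follows by the blow-up method of Gidas and Spruck [10].

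2. For variable coefficients no formula for the Green function is available, so we compare two Hölder exponents. Testing with a localized $u'$ bounds $u$ in $H^{(1+s)/2}_{\rm loc}\subset C^{s/2}$, uniformly in $r$. This is analogous to Kato's local smoothing [13], and a related sign property was used for travelling waves in [1]. For large $r$, the reaction is negligible to the right of a suitably weighted maximum of $u$. The maximum principle then forces $u$ to fall there with an exponent close to $\gamma$. This is impossible because $\gamma<s/2$.

## 4. Organization of the work

- Sections 5 and 6 contain notation and known facts.
- Section 7 treats the maximum principle and the linear problem.
- Section 8 proves the inequality behind (1.5).
- Section 9 proves the Liouville theorem on the half-line.
- Section 10 proves the gain of regularity.
- Section 11 proves the two theorems and gives the example.
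- Section 12 contains the corollaries and a question.

## 5. Convention and notation

- $s=1+\mu$ and $d(x)=\operatorname{dist}(x,\mathbb R\setminus\Omega)$. By (1.3), $\alpha>\beta$ if and only if $\gamma<s/2$.
- Functions on $\Omega$ are real and are extended by zero to $\mathbb R$.
- $H^t$ is the $L^2$ Sobolev space, and $[\,\cdot\,]_{C^t}$ is the Hölder seminorm.
- $\partial_1G$ is the derivative of $G$ in its first argument.
- We take $a=0$ whenever the Green function is used.
- Positive constants $c,C$ may change from line to line.

## 6. Prerequisite knowledge

### 6.1. The operator and its properties

Let $\mathcal D=D\big(\alpha\,{}_{-\infty}D_x^{-(1-\mu)}+\beta\,{}_xD_\infty^{-(1-\mu)}\big)$, so that $L_0=-D\mathcal D$. Put
$$
j(h)=\frac{\mu s}{\Gamma(1-\mu)}\big(\alpha\mathbf 1_{h>0}+\beta\mathbf 1_{h<0}\big)|h|^{-1-s}.
$$

**Property 6.1** (Marchaud forms; [18, §§5, 7]). *If $u$ is $C^2$ near $x$, then*
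$$
\begin{aligned}
\mathcal Du(x)&=\frac1s\int_{\mathbb R}\big(u(x)-u(x-h)\big)\,h\,j(h)\,dh,\\
L_0u(x)&=\int_{\mathbb R}\big(u(x)-u(x-h)-hu'(x)\big)j(h)\,dh .
\end{aligned}\tag{6.1}
$$
*The Fourier symbol of $L_0$ is $|\xi|^s\big(-\cos\frac{\pi s}2-i(\alpha-\beta)\sin\frac{\pi s}2\operatorname{sgn}\xi\big)$.*

Here $u$ must be integrable against $(1+|x|)^{-s}$ for $\mathcal D$, and against $(1+|x|)^{-1-s}$ for $L_0$. For all such $u$ the operators are also defined as distributions, by duality. The first formula in (6.1) needs only $u\in C^1$ near $x$. For true solutions,
$$
Lu=kL_0u-k'\mathcal Du+pu'+qu,\tag{6.2}
$$
and we use (6.2) to define $L$ on barrier functions.

**Property 6.2** (see [18, 5]). *For $0<\sigma\le1$ and $x>0$ we have $L_0x_+^\sigma=m(\sigma)x^{\sigma-s}$, where*
$$
m(\sigma)=\pi^{-1}\Gamma(1+\sigma)\Gamma(s-\sigma)\big(\beta\sin\pi\sigma-\alpha\sin\pi(s-\sigma)\big).
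$$

By (1.3), the last factor is a positive multiple of $\sin\pi(\gamma-\sigma)$. Hence $m(\sigma)$ has the sign of $\gamma-\sigma$. Suppose that $0<\sigma<1$ and that $\phi$ is bounded and equals $x_+^\sigma$ near $0$. Splitting the first integral in (6.1) at $|h|=x/2$ gives
$$
L_0\phi=m(\sigma)x^{\sigma-s}+O(1),\qquad \mathcal D\phi=O(x^{\sigma-1})\qquad(x\to0^+).\tag{6.3}
$$

### 6.2. The Green function

Let
$$
\Phi(z)=\int_0^zt^{\nu-1}(1+t)^{\gamma-1}dt,\qquad \Psi(z)=\int_0^zt^{\gamma-1}(1+t)^{\nu-1}dt .
$$
Since $\gamma,\nu\le1$,
$$
\big((1+z)^\mu-1\big)/\mu\le\Phi(z),\Psi(z)\le z^\mu/\mu .\tag{6.4}
$$
For $0<y<x<b\le\infty$ define
$$
G_b(x,y)=(x-y)^\mu\Phi(z),\qquad G_b(y,x)=(x-y)^\mu\Psi(z),\qquad z=\frac{y(1-x/b)}{x-y}.\tag{6.5}
$$
The function $G_b$ extends continuously to the diagonal and vanishes when an argument reaches a finite endpoint. Moreover, $G_\infty(x,y)\le G_\infty(y,y)=y^\mu/\mu$.

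**Property 6.3** ([14]; [16, Theorem B(a) and §5.2.2]). *There is $c_0=c_0(\mu,\alpha)>0$ such that $c_0G_b$ is the Green function of $L_0$ on $(0,b)$. That is, $c_0L_0G_b(\cdot,y)=\delta_y$ in $(0,b)$ in the sense of distributions.*

The cited papers compute the occupation density of the killed stable process with generator $-L_0$. The form stated here follows from Dynkin's formula for the dual process. We write $\mathcal G_bg(x)=c_0\int_0^bG_b(x,y)g(y)\,dy$.

### 6.3. Fixed points in cones

**Property 6.4** (Krasnosel'skii; see [2, §12]). *Let $\mathcal F$ be a completely continuous map of a cone in a Banach space into itself. Let $e\ne0$ lie in the cone, and let $0<\varepsilon<R$. Suppose that $\|\mathcal Fu\|<\|u\|$ for $\|u\|=\varepsilon$, and that $u\ne\mathcal Fu+te$ for $\|u\|=R$ and all $t\ge0$. Then $\mathcal F$ has a fixed point with $\varepsilon<\|u\|<R$.*

## 7. Maximum principle and the linear problem

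Conditions (1.1) are assumed from now on.

**Lemma 7.1.** *Let $w$ attain its maximum over $\mathbb R$ at $x_0$, and let $w$ and the distribution $L_0w$ be continuous near $x_0$.*

1. *We have $L_0w(x_0)\ge\int(w(x_0)-w(y))\,j(x_0-y)\,dy$.*
2. *Suppose also that $x_0\in\Omega$, that $w$ vanishes outside $\Omega$, and that $w$ is $C^1$ near $x_0$. Then $Lw(x_0)\ge w(x_0)\,L\mathbf 1_\Omega(x_0)$, and*
$$
L\mathbf 1_\Omega(x)\ge\frac{\mu k-(b-a)|k'|}{\Gamma(1-\mu)}\big(\alpha(x-a)^{-s}+\beta(b-x)^{-s}\big)>0 .\tag{7.1}
$$

*Proof.* 1. For part (1), subtract a constant so that $w(x_0)=0$. Let $w_1=w\mathbf 1_{|y-x_0|<\eta}$ and $\varphi(y)=(y-x_0)^2/(1+(y-x_0)^2)$. Near $x_0$, the function $L_0(w-w_1)$ is continuous, and its value at $x_0$ is $-\int_{|y-x_0|\ge\eta}w(y)j(x_0-y)\,dy$.

The mollifications of $w_1-\varepsilon\varphi$ attain their maxima at points tending to $x_0$. By (6.1), their images under $L_0$ are nonnegative at these points. Passing to the limit and letting $\varepsilon\to0$ gives $L_0w_1(x_0)\ge0$. Now let $\eta\to0$.

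2. For part (2), apply part (1) to $\tilde w=w-w(x_0)\mathbf 1_\Omega\le0$. Since $\tilde w(x_0)=\tilde w'(x_0)=0$,
$$
L\tilde w(x_0)\ge\int_\Omega|\tilde w(y)|\Big(k(x_0)-\frac{k'(x_0)(x_0-y)}s\Big)j(x_0-y)\,dy\ge0 .
$$
Inequality (7.1) follows from (6.2) and $\Gamma(1-\mu)\mathcal D\mathbf 1_\Omega=\alpha(x-a)^{-\mu}-\beta(b-x)^{-\mu}$. $\square$

**Lemma 7.2.** *For $0<y<x$ and $\tau=y/x$,*
$$
\partial_1G_\infty(x,y)=-(x-y)^{\mu-1}P(\tau),\qquad\partial_1G_\infty(y,x)=(x-y)^{\mu-1}Q(\tau),\tag{7.2}
$$
*where*
$$
\begin{aligned}
P(\tau)&=(1-\gamma)\int_0^\tau t^{\nu-1}(1-t)^{-\mu}dt,\\
Q(\tau)&=Q(1)+(1-\gamma)\int_\tau^1t^{\gamma-2}(1-t)^{-\mu}dt,\qquad \alpha Q(1)=\beta P(1).
\end{aligned}\tag{7.3}
$$
*For $b\le\infty$ and distinct $x,y\in\Omega=(0,b)$,*
$$
|\partial_1G_b(x,y)|\le C\big(|x-y|^{\mu-1}+d(x)^{\mu-1}\big).\tag{7.4}
$$
*Finally, $G_b$ increases to $G_\infty$ as $b\to\infty$, and $\partial_1G_b\le\partial_1G_\infty$.*

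*Proof.* 1. For $b=\infty$ we have $z=\tau/(1-\tau)$. Differentiating (6.5) gives (7.2) with $P=z\Phi'-\mu\Phi$ and $Q=(1+z)\Psi'-\mu\Psi$. Using $\gamma+\nu=s$, we find
$$
\frac{dP}{dz}=(1-\gamma)\frac{\Phi'(z)}{1+z},\qquad\frac{dQ}{dz}=-(1-\gamma)z^{\gamma-2}(1+z)^{\nu-1}.\tag{7.5}
$$
A change of variable gives the integrals in (7.3), and $P(1)=\Gamma(\nu)\Gamma(1-\mu)/\Gamma(1-\gamma)$.

Interchanging $\gamma$ and $\nu$, we see that $z\Psi'-\mu\Psi$ is nondecreasing from $0$ to $\Gamma(\gamma)\Gamma(1-\mu)/\Gamma(1-\nu)$. This limit equals $Q(1)$, because $\Psi'(\infty)=0$. The reflection formula and (1.3) now give $\alpha Q(1)=\beta P(1)$.

2. For $y<x<b$,
$$
\partial_1G_b(y,x)=(x-y)^{\mu-1}\big(z\Psi'-\mu\Psi+(1-x/b)\Psi'\big).
$$
Since $\Psi'(z)\le z^{\mu-1}$, this lies between $0$ and $Q(1)(x-y)^{\mu-1}+y^{\mu-1}$. The other ordering of the arguments follows by reflection if $b<\infty$, and from (7.2) if $b=\infty$. This proves (7.4).

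3. For either ordering of $x$ and $y$, (6.5) gives
$$
\frac{\partial}{\partial b}G_b(x,y)=b^{-s}x^\gamma y^\nu(b-x)^{\nu-1}(b-y)^{\gamma-1}.
$$
This is positive and increasing in $x$. Integration in $b$ proves the last two assertions. $\square$

**Lemma 7.3.** *For $g\in C(\overline\Omega)$, the problem $Lu=g$, $u(a)=u(b)=0$, has a unique solution $u=Tg$, and $|u'|\le C\|g\|_\infty d^{\mu-1}$. The operator $T$ is compact on $C(\overline\Omega)$ and preserves nonnegativity. If $L=L_0$, then $T=\mathcal G_b$.*

*Proof.* 1. Uniqueness and the preservation of sign follow from Lemma 7.1(2).

2. Fix $\sigma\in(1-\mu,1)$. Let $Y$ be the space of $\psi\in C(\Omega)$ with $\|\psi\|_Y=\sup d^\sigma|\psi|<\infty$, and put $u=\mathcal G_b\psi$. By (7.4), the map $x\mapsto\partial_1G_b(x,\cdot)$ is continuous from $\Omega$ to $L^1(d^{-\sigma}dy)$, with norm at most $Cd(x)^{\mu-1}$.

Hence $u\in AC(\overline\Omega)\cap C^1(\Omega)$ and $|u'|\le C\|\psi\|_Yd^{\mu-1}$. The functions $u'$ with $\|\psi\|_Y\le1$ are locally equicontinuous. By Property 6.3, $(\mathcal Du)'=-\psi$. Therefore $\mathcal Du\in C^1(\Omega)$, and integrating from the midpoint gives $|\mathcal Du|\le C\|\psi\|_Y$.

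3. Since $\sigma>1-\mu$, the operator $R\psi=(-k'\mathcal Du+pu'+qu)/k$ is compact on $Y$. The equation $Lu=g$ reads $\psi+R\psi=g/k$. By uniqueness $I+R$ is injective, so it is invertible. The bound on $u'$ gives the compactness of $T$. $\square$

## 8. A Pohozaev inequality

**Lemma 8.1.** *Let $\alpha>\beta$, $\kappa=2+16(1-\mu)\rho/\mu$ and $\theta=(1-\gamma)/2$. Then $(\kappa+1)/\theta\le72\rho/\mu$. For every bounded measurable $g\ge0$, the function $u=\mathcal G_bg$ satisfies*
$$
\int_0^bx^\kappa(xu'+\theta u)\,g\,dx\le0 .\tag{8.1}
$$

*Proof.* 1. Put $t=\mu/(1-\mu)$. Then $t\le\frac232^t\le\frac23\rho$. Since $\theta\ge(1-\mu)/4$,
$$
\frac{\kappa+1}\theta\le\frac{12t+64\rho}\mu\le\frac{72\rho}\mu .
$$

2. By Lemma 7.2, the integral in (8.1) is at most
$$
c_0\iint x^\kappa\big(x\,\partial_1G_\infty+\theta G_\infty\big)(x,y)\,g(x)g(y)\,dx\,dy,
$$
which converges absolutely. Add the values of the kernel at $(x,y)$ and $(y,x)$, where $y=\tau x<x$. Then divide by $x^{\kappa+1}(x-y)^{\mu-1}$. With $h=1-\tau$ and $z=\tau/h$, it remains to prove
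$$
P(\tau)-\tau^{\kappa+1}Q(\tau)\ge\theta h\big(\Phi(z)+\tau^\kappa\Psi(z)\big),\qquad0<\tau<1 .\tag{8.2}
$$

3. Put $E=h^{1-\mu}$ and $E_0=(\alpha-\beta)/(2\alpha)$. Then $\rho=E_0^{-\mu/(1-\mu)}$ and $Q(1)=(1-2E_0)P(1)$.

The probability measure $(1-\mu)(1-t)^{-\mu}dt$ on $(0,1)$ gives mass $E$ to $(\tau,1)$. The function $t^{\nu-1}$ is nonincreasing and at least $1$, while $\tau^2t^{\gamma-2}\le1$ on $(\tau,1)$. Hence (7.3) gives
$$
(1-\mu)P(1)\ge2\theta,\qquad P\ge P(1)(1-E),\qquad\tau^2Q\le P(1)(1-2E_0+E).\tag{8.3}
$$
By Young's inequality, $E=E_0^\mu(\rho h)^{1-\mu}\le\mu E_0+(1-\mu)\rho h$. Therefore
$$
P-\tau^2Q\ge2P(1)(E_0-E)\ge2P(1)\frac{1-\mu}\mu(E-\rho h).\tag{8.4}
$$
Since $1+z=1/h$, formulas (7.5) and (6.4) also give
$$
P\ge2\theta h\Phi,\qquad h(\Phi+\Psi)\le2E/\mu .\tag{8.5}
$$

4. Let $n=\kappa-1$, so that $n-1=16(1-\mu)\rho/\mu$. Write
$$
P-\tau^{\kappa+1}Q=\tfrac12(1-\tau^n)P+\tfrac12(1-\tau^n)P+\tau^n(P-\tau^2Q).
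$$
By (8.3)–(8.5), this is at least
$$
\theta(1-\tau^n)h\Phi+2\theta\tau^nh(\Phi+\Psi)+\tfrac12\tau^nP(1)\Big[(\tau^{-n}-1)(1-E)-\frac{(n-1)h}4\Big].
$$
The first two terms dominate the right-hand side of (8.2). It remains to see that the bracket is nonnegative.

5. If $E\le3/4$, this follows from $\tau^{-n}-1\ge nh$. Let $E>3/4$. We have $1-E\ge(1-\mu)\tau$, and
$$
\tau(\tau^{-n}-1)\ge\tau^{-(n-1)}-1\ge\tfrac12(n-1)^2h^2 .
$$
So it suffices that $(1-\mu)(n-1)h\ge1/2$. With $X=1/(1-\mu)$ we have $\rho\ge2^{X-1}$ and $h>(3/4)^X$. Hence
$$
(1-\mu)(n-1)h\ge8X^{-2}(3/2)^X\ge4(\log\tfrac32)^2>\tfrac12 .\qquad\square
$$

## 9. The equation on the half-line

Consider
$$
\begin{cases}
L_0U=U^r\ \text{ in }(0,\infty),\qquad U=0\ \text{ on }(-\infty,0],\\
U\in C(\mathbb R)\cap L^\infty(\mathbb R),\qquad U\ge0,\qquad U\not\equiv0,
\end{cases}\tag{9.1}
$$
where the equation holds in the sense of distributions.

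**Lemma 9.1.** *If $r>1$ and (9.1) has a solution, then $\alpha>\beta$, $r\ge1+s/(1-\gamma)$ and $r>\rho/80$.*

*Proof.* Write $g=U^r$ and $G=G_\infty$.

1. We claim that $U=\mathcal G_\infty g$. The function $\mathcal G_bg-U$ is annihilated by $L_0$ in $(0,b)$ and is nonpositive outside. By Lemma 7.1(1) it has no positive maximum. Letting $b\to\infty$, we get $W:=\mathcal G_\infty g\le U$ and $L_0W=g$ in $(0,\infty)$.

The function $W$ is continuous at $0$ because $0\le W\le U$. It is continuous for $x>0$ by dominated convergence, because $G(x,y)$ is comparable to $y^{\nu-1}$ as $y\to\infty$, locally uniformly in $x$.

Since $m(\gamma)=0$, Lemma 7.1(1) shows that $U-W-\varepsilon x_+^\gamma$ has no positive maximum. Letting $\varepsilon\to0$ gives $U=W$. In particular $U>0$ on $(0,\infty)$.

2. Fix $\xi>0$. The function $U(\xi)G(\cdot,\xi)/G(\xi,\xi)-U-\varepsilon x_+^\gamma$ is nonpositive at $\xi$, on $(-\infty,0]$ and near $+\infty$. Its image under $L_0$ is negative on $(0,\infty)\setminus\{\xi\}$. By Lemma 7.1(1) it is nonpositive everywhere, so
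$$
U(x)\ge U(\xi)\,G(x,\xi)/G(\xi,\xi).\tag{9.2}
$$
For $y=(1-h)x$ with $0<h<1$, (6.4) shows that $G(x,y)$ and $G(y,x)$ are at least $(1-h^\mu)x^\mu/\mu$. Hence
$$
1-h^\mu\le U(y)/U(x)\le(1-h^\mu)^{-1}.\tag{9.3}
$$

3. By (9.3),
$$
U(x)\ge c_0\int_{x/2}^xG(x,y)g(y)\,dy\ge cx^sU(x)^r .
$$
Thus $U\le Cx^{-s/(r-1)}$, and $g$ is bounded and integrable. On the other hand, (9.2) with $\xi=1$ gives $U\ge cx^{\gamma-1}$ for large $x$. Therefore $\gamma<1$ and $r\ge1+s/(1-\gamma)$. This number is the analogue of the Brezis–Turner exponent [4].

4. Since $U(0)=U(\infty)=0$, we have $\int_0^\infty U'g=0$. Estimate (7.4) justifies Fubini's theorem, and (7.2) turns this identity into
$$
\iint_{0<y<x}(x-y)^{\mu-1}(Q-P)(y/x)\,g(x)g(y)\,dy\,dx=0 .\tag{9.4}
$$
With $h=1-y/x$, (7.3) gives
$$
Q-P\ge Q(1)-P(1)+2\,\frac{1-\gamma}{1-\mu}\,h^{1-\mu}.\tag{9.5}
$$
If $\alpha\le\beta$, this is positive, which contradicts (9.4). Hence $\alpha>\beta$.

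5. Now $\nu>1/2$. Let $t=1-\mu$. The duplication formula and the log-convexity of $\Gamma$ give
$$
\frac{1-\mu}{1-\gamma}P(1)\le t\,B(\tfrac12,t)=4^t\,\frac{\Gamma(1+t)^2}{\Gamma(1+2t)}\le4^t .
$$
Recall that $P(1)-Q(1)=2E_0P(1)$ with $E_0=\rho^{-(1-\mu)/\mu}$. Put $h_1=4\rho^{-1/\mu}$. Then (9.5) yields
$$
(x-y)^{\mu-1}(Q-P)\ge2\,\frac{1-\gamma}{1-\mu}\,x^{\mu-1}\big(1-(h_1/h)^{1-\mu}\big).\tag{9.6}
$$

Suppose that $r\le\rho/80$, and let $h_2=10h_1/\mu$. Then $h_2^\mu=(40/\mu)^\mu/\rho\le40/\rho\le1/(2r)$. By (9.3) and Bernoulli's inequality, $\frac12\le g(y)/g(x)\le2$ for $h\le h_2$. Also $1-(h_1/h)^{1-\mu}\ge(1-\mu)/2$ for $h\ge2h_1$. Hence, for every $x>0$,
$$
\int_0^1\big(1-(h_1/h)^{1-\mu}\big)\frac{g((1-h)x)}{g(x)}\,dh\ge-\frac{2(1-\mu)}\mu h_1+\frac{1-\mu}4(h_2-2h_1)>0 .
$$
Together with (9.6), this contradicts (9.4). $\square$

## 10. Raising the regularity

Let $x_0\in\Omega$ and $0<\ell\le d(x_0)$. The substitution $x=x_0+\ell z$ turns $\ell^sL$ into an operator $\tilde L$ of the same form on an interval containing $(-1,1)$. Its coefficients are $k$, $\ell^\mu p$ and $\ell^sq$, evaluated at $x_0+\ell z$. They satisfy (1.1) with bounds independent of $x_0$ and $\ell$. In this section we denote them again by $k,p,q$.

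**Lemma 10.1.** *Let $v$ be a solution of $\tilde Lv=g$ with*
$$
\sup_{|z|<7/8}|v|+\int_{\mathbb R}|v|(1+|z|)^{-s}dz\le K .
$$
*Assume one of the following:*

- (i) *$|g|\le K$ on $(-1,1)$;*
- (ii) *$\alpha\ne\beta$ and $g=\lambda|v|^{r-1}v$, with $\lambda>0$ and $r>1$.*

*Then, with $J=[-\frac14,\frac14]$,*
$$
\|v\|_{H^1(J)}+[v]_{C^{s/2}(J)}+\int_J|vg|\le C,
$$
*where $C$ depends on $L$ and $K$, but not on $x_0,\ell,\lambda,r$.*

*Proof.* Put $A(t)=1+\|v'\|_{L^2(-t,t)}$, which is finite for $t\le3/4$. Fix $\frac14\le t<t'\le\frac34$ and let $\Delta=t'-t$. We write $X\lesssim Y$ for $X\le C\Delta^{-C}Y$.

1. Let $\zeta$ be a smooth cutoff supported in $|z|\le t'-\Delta/3$, with $0\le\zeta\le1$ and $\|\zeta\|_{C^2}\lesssim1$. Put $w=\zeta v$, so that $\|w\|_{H^1}\lesssim A(t')$. We claim that
$$
L_0w=\zeta g/k+e,\qquad\|e\|_{L^2(\mathbb R)}\lesssim A(t').\tag{10.1}
$$

For $|z|\ge t'-\Delta/6$ we have $L_0w(z)=-\int w(y)j(z-y)\,dy$. Its $L^2$ norm over this set is $\lesssim1$. For the remaining $z$, (6.1) and mollification give
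$$
L_0w=\zeta L_0v+vL_0\zeta-\int\big(\zeta(z)-\zeta(z-h)\big)\big(v(z)-v(z-h)\big)j(h)\,dh .
$$
By Minkowski's inequality, the part $|h|<\Delta/6$ of the integral has $L^2$ norm $\lesssim A(t')\int_{|h|<1}h^2j$. The rest of the integral and $vL_0\zeta$ are $\lesssim1$. The same splitting gives $\|\zeta\mathcal Dv\|_{L^2}\lesssim A(t')$.

Substituting $kL_0v=g+k'\mathcal Dv-pv'-qv$ proves (10.1). Since $g$ is continuous, (10.1) and Property 6.1 show that $w\in H^s(\mathbb R)$.

2. We show that, for some such $\zeta$ equal to $1$ on $[-t,t]$,
$$
\|w\|_{H^{(1+s)/2}}\lesssim A(t').\tag{10.2}
$$
In case (i) this follows from (10.1), because $s>(1+s)/2$.

In case (ii) we have $vg\ge0$. First choose $\zeta=1$ on $|z|\le t+\Delta/3$ and multiply (10.1) by $w$. Since $|\int wL_0w|\le C\|w\|_{H^1}^2$,
$$
\int_{|z|\le t+\Delta/3}vg\lesssim A(t')^2 .\tag{10.3}
$$
Next choose $\zeta$ supported in $|z|\le t+\Delta/3$ and equal to $1$ on $[-t,t]$. Multiply (10.1) by $w'$. Plancherel's theorem gives
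$$
\int w'L_0w=-\frac{(\alpha-\beta)\sin(\pi s/2)}{2\pi}\int|\xi|^{1+s}|\hat w(\xi)|^2d\xi .
$$
Because $v'g=(vg)'/(r+1)$, we also have
$$
\int w'\,\frac{\zeta g}k=\int\Big(\frac{\zeta\zeta'}k-\frac1{r+1}\Big(\frac{\zeta^2}k\Big)'\Big)vg .
$$
By (10.3), this is $\lesssim A(t')^2$ in absolute value. The same holds for $\int w'e$. This proves (10.2).

3. Interpolation between $L^2$ and $H^{(1+s)/2}$ gives $A(t)\lesssim A(t')^\vartheta$, where $\vartheta=2/(1+s)<1$. For $t_i=\frac34-2^{-i-2}$, $i\ge0$, this reads
$$
\log A(t_i)\le C(i+1)+\vartheta\log A(t_{i+1}).
$$
Since $A(t_i)\le A(\frac34)<\infty$, iteration gives $A(\frac12)\le C$.

Now use (10.2) with $t=\frac14$ and $t'=\frac12$, together with $H^{(1+s)/2}(\mathbb R)\subset C^{s/2}(\mathbb R)$. The bound on $\int_J|vg|$ is immediate in case (i) and follows from (10.3) in case (ii). $\square$

## 11. Proof of Theorems 1.1 and 1.2

### 11.1. Existence

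**Lemma 11.1.** *Let $r>1$. Suppose that (9.1) has no solution, either for $(\alpha,\beta)$ or with $\alpha$ and $\beta$ interchanged. Then (1.2) has a positive solution.*

*Proof.* 1. Apply Property 6.4 in the cone of nonnegative functions of $C(\overline\Omega)$, with $\mathcal Fu=T(u^r)$ and $e=T1$. The condition on small spheres holds because $r>1$. It suffices to bound all nonnegative solutions of $Lu=u^r+t$ with $t\ge0$.

Suppose that $(u_n,t_n)$ are such solutions and that $M_n=\max u_n=u_n(x_n)\to\infty$. From $u_n\ge t_ne$ we get $t_n\le CM_n$. Put $\ell_n=M_n^{(1-r)/s}\to0$. Then $Lu_n\le2M_n\ell_n^{-s}$ for large $n$.

2. Let $\sigma=\mu/2<\min\{\gamma,\nu\}$ and $\phi=(x-a)^\sigma\mathbf 1_\Omega$. By (6.3), $L\phi\ge c(x-a)^{\sigma-s}$ near $a$. Fix $N>\max\{1,2/c\}$.

A positive maximum of $u_n-NM_n\ell_n^{-\sigma}\phi$ can only occur where $x-a<\ell_n$. There the image of this function under $L$ is negative, which contradicts Lemma 7.1(2). The same argument applies at $b$. After enlarging $N$, we get
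$$
u_n\le NM_n(d/\ell_n)^\sigma .\tag{11.1}
$$

3. Let $v_n(z)=u_n(x_n+\ell_nz)/M_n$. By (11.1), $d(x_n)\ge c\ell_n$. Along a subsequence, $x_n\to x_\infty$, and the rescaled intervals converge to an open set $\Omega_\infty\ni0$ that is a half-line or $\mathbb R$.

Apply Lemma 10.1(i) around each point of $\Omega_\infty$. It shows that the $v_n$ are locally bounded in $H^1$ and in $C^{s/2}$ there. Together with (11.1), this gives a subsequence converging locally uniformly on $\mathbb R$. Its limit $U$ vanishes outside $\Omega_\infty$ and satisfies $0\le U\le1=U(0)$.

The rescaled $k$ tends to $k(x_\infty)$ locally in $C^1$, and the rescaled $p,q$ tend to zero. Moving $\mathcal D$ onto the test function, we obtain $k(x_\infty)L_0U=U^r$ in $\Omega_\infty$. After multiplying $U$ by a constant, we have $L_0U=U^r$.

4. A half-line is excluded by the hypothesis. If $\Omega_\infty=\mathbb R$, comparison on $(-R,R)$ by Lemma 7.1(1) gives
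$$
U(0)\ge c_0\int_{-R}^RG_{2R}(R,R+y)\,U(y)^r\,dy .
$$
By (6.4), $G_{2R}(R,R+y)\to\infty$ for each $y$ as $R\to\infty$. Fatou's lemma gives a contradiction. $\square$

Theorem 1.1(1) and Theorem 1.2(1) follow from Lemmas 9.1 and 11.1.

### 11.2. Nonexistence

*Proof of Theorem 1.2(2) and (3).* By Lemma 7.3, $u=\mathcal G_bf(u)$. Integration by parts gives
$$
\int_0^bx^{\kappa+1}u'f(u)\,dx=-(\kappa+1)\int_0^bx^\kappa F(u)\,dx .
$$
Thus Lemma 8.1 yields (1.5). For a positive solution with $f(u)=u^r$, (1.5) says that $r+1\le72\rho/\mu$. $\square$

*Proof of Theorem 1.1(2).* We may assume that $\alpha>\beta>0$. Suppose that (1.2) has solutions $u_n\not\equiv0$ for exponents $r_n\to\infty$.

1. Let $0<\delta\le\mu/2$, to be fixed in step 2, and put $\omega(x)=((b-x)/(x-a))^\delta$. By Lemma 7.3, $u_n=O(d^\mu)$. Hence $|u_n|/\omega$ attains its maximum at some $x_n\in\Omega$. Changing the sign of $u_n$ if necessary, we assume $u_n(x_n)>0$.

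Rescale around $x_n$ with $\ell=d(x_n)$, and divide by $u_n(x_n)$. We obtain operators $L_n$ on intervals $\Omega_n=(-a_n,b_n)$ with $\min\{a_n,b_n\}=1$, numbers $\lambda_n>0$, and functions $v_n$ such that
$$
L_nv_n=\lambda_n|v_n|^{r_n-1}v_n,\qquad v_n(0)=1,\qquad|v_n|\le\omega_n:=R_n^\delta\,\mathbf 1_{\Omega_n},
$$
where $R_n(z)=\dfrac{1-z/b_n}{1+z/a_n}$.

2. By convexity in $\delta$,
$$
|R_n^\delta-1|\le\frac{2\delta}\mu\max\{R_n,R_n^{-1}\}^{\mu/2}.
$$
The maximum is at most $(1+z)/(1-z/b_n)$ for $z>0$, and at most $(1+|z|)/(1-|z|/a_n)$ for $z<0$. Consequently,
$$
\|\omega_n-1\|_{C^2[-7/8,7/8]}+\int_{\Omega_n}|\omega_n-1|(1+|z|)^{-s}dz\le C\delta,\tag{11.2}
$$
with $C$ independent of $n$ and $\delta$.

Fix $\eta\in C_c^\infty(-\frac14,\frac14)$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac18,\frac18]$. Put $\bar\omega_n=\eta+(1-\eta)\omega_n$. This function also satisfies (11.2).

Since $\alpha,\beta>0$, (7.1) gives $L_n\mathbf 1_{\Omega_n}\ge2c_1>0$ on $J=[-\frac14,\frac14]$, uniformly in $n$. By (6.1) and (11.2), we can fix $\delta$ so small that
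$$
L_n\omega_n\ge c_1\quad\text{and}\quad L_n\bar\omega_n\ge c_1\qquad\text{on }J.\tag{11.3}
$$
The function $v_n-\omega_n$ attains its maximum at $0$. Lemma 7.1(2) therefore gives $\lambda_n\ge c_1$.

3. By (11.2), Lemma 10.1(ii) applies. It gives
$$
[v_n]_{C^{s/2}(J)}\le C_1,\qquad\lambda_n\int_J|v_n|^{r_n+1}\le C_1 .\tag{11.4}
$$
Let $S_n=\max_J|v_n|\ge1$. For $0<\varepsilon<1$, we have $|v_n|\ge S_n-\varepsilon$ on a subinterval of $J$ whose length does not depend on $n$. Thus $\lambda_n(S_n-\varepsilon)^{r_n+1}\le C(\varepsilon)$. Since $\lambda_n\ge c_1$, it follows that
$$
S_n\to1,\qquad\lambda_n^{1/r_n}\to1 .
$$
This has two consequences. First,
$$
v_n-\bar\omega_n=\eta(v_n-1)+(1-\eta)(v_n-\omega_n)\le S_n-1\to0\qquad\text{on }\mathbb R .\tag{11.5}
$$
Second, $|v_n(z)|\le\omega_n(z)\le(1+z)^{-\delta}$ for $z>0$. Hence
$$
L_nv_n\to0\quad\text{uniformly on }[z_0,\tfrac18],\ \text{ for every }z_0\in(0,\tfrac18).\tag{11.6}
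$$

4. Choose $\sigma$ with $\gamma<\sigma<s/2$, and put $\phi(z)=z_+^\sigma\,\eta(2z)$. Since $m(\sigma)<0$, (6.3) gives $L_n\phi\le C_2$ on $(0,\frac18]$, with $C_2>0$ independent of $n$. Let $\varepsilon_1=c_1/(2C_2)$ and
$$
V_n=v_n-\bar\omega_n+\varepsilon_1\phi .
$$
By (11.4), $V_n(z)\ge\varepsilon_1z^\sigma-C_1z^{s/2}$ on $(0,\frac1{16})$. Since $\sigma<s/2$, we get $\sup V_n\ge c_2>0$, uniformly in $n$.

For large $n$, (11.5) shows that $V_n$ attains its maximum over $\mathbb R$ at a point $z_n$ with $\varepsilon_1\phi(z_n)\ge c_2/2$. Thus $z_n\in[z_0,\frac18]$ for a fixed $z_0>0$. By Lemma 7.1(2) and (11.3),
$$
L_nv_n(z_n)\ge L_n\bar\omega_n(z_n)-\varepsilon_1L_n\phi(z_n)\ge c_1/2 .
$$
This contradicts (11.6). $\square$

### 11.3. An example

Let $\alpha=1$, $\mu=\frac12$, $L=L_0$ and $\Omega=(0,1)$. The problem is
$$
{}_0D_x^{3/2}u+u^r=0,\qquad u(0)=u(1)=0 .
$$
Here $\gamma=\frac12$ and $\nu=1$. Theorem 1.2(1) gives a positive solution for $1<r<4$.

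With $w=\sqrt{1-\tau}$, the functions in (8.2) are
$$
P=1-w,\qquad Q=w\tau^{-1/2},\qquad h\Phi=2w(1-w),\qquad h\Psi=2w\tau^{1/2}.
$$
Take $\kappa=\frac92$ and $\theta=\frac12$. The strict form of (8.2) becomes $(1-w)^2>2w\tau^5$, that is,
$$
2w(1-w)^3(1+w)^5<1\qquad(0<w<1).
$$
The left-hand side is largest at $w=(1+\sqrt{10})/9$, where it is below $0.97$. Hence (8.1) holds strictly for $g=u^r\not\equiv0$, and this forces $r+1<(\kappa+1)/\theta=11$. There is no positive solution for $r\ge10$.

## 12. Applications

### 12.1. Failure of the Liouville theorem on the half-line

By Lemma 9.1, problem (9.1) is never solvable when $\alpha=\beta$. Any amount of skewness changes this on one of the two half-lines.

**Corollary 12.1.** *If $\alpha>\beta$ and $r\ge72\rho/\mu$, then (9.1) has a solution.*

*Proof.* By Lemma 9.1, (9.1) has no solution when $\alpha$ and $\beta$ are interchanged. If it had none for $(\alpha,\beta)$ either, Lemma 11.1 with $L=L_0$ would contradict Theorem 1.2(2). $\square$

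### 12.2. Uniqueness for the Bratu–Gelfand problem

The Dirichlet problem for $-u''=\lambda e^u$ on an interval has two solutions for every small $\lambda>0$. For the Laplacian, uniqueness at small $\lambda$ is a feature of supercritical problems in dimension at least three [19]. The skewed operator has this feature in dimension one.

**Corollary 12.2.** *Let $\alpha\ne\beta$, let $f\ge0$ be locally Lipschitz on $[0,\infty)$, and let $F(t)=\int_0^tf$. Suppose that $tf(t)\ge(80\rho/\mu)F(t)$ for all $t\ge t_0>0$, as is the case for $f(t)=e^t$. Then, for all sufficiently small $\lambda>0$, the problem*
$$
L_0u=\lambda f(u),\qquad u(a)=u(b)=0,
$$
*has exactly one nonnegative solution.*

*Proof.* 1. Assume $\alpha>\beta$, and let $u$ be a nonnegative solution. Put $g_1=\lambda f(u)\mathbf 1_{u>t_0}$ and $g_2=\lambda f(u)\mathbf 1_{u\le t_0}$. By (7.4), $u_2=\mathcal G_bg_2$ satisfies $|xu_2'|+|u_2|\le C\lambda$, with $C$ independent of $u$ and $\lambda$. Lemma 8.1 applied to $g_1$ therefore gives
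$$
\int_0^bx^\kappa(xu'+\theta u)g_1\le C\lambda\int_0^bx^\kappa g_1 .
$$

2. Almost everywhere, $u'g_1$ is the derivative of $\lambda(F(u)-F(t_0))_+$. By hypothesis, this function is at most $\frac{\mu}{80\rho}ug_1$. Integrate by parts and use $(\kappa+1)/\theta\le72\rho/\mu$. The left-hand side above is then at least
$$
\frac\theta{10}\int_0^bx^\kappa ug_1\ge\frac{\theta t_0}{10}\int_0^bx^\kappa g_1 .
$$
For small $\lambda$ it follows that $g_1=0$ almost everywhere. Hence $u=u_2\le t_0$.

3. For small $\lambda$, the map $u\mapsto\lambda\mathcal G_bf(u)$ is a contraction of $\{u\in C(\overline\Omega):0\le u\le t_0\}$ into itself. This gives both existence and uniqueness. $\square$

Theorem 1.2 determines $r_-$ and $r_+$ up to a factor that depends only on $\mu$. It leaves the following question open.

**Question.** For $L=L_0$ and $\alpha\ne\beta$, is $r_-=r_+$?
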